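\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\F}{\mathscr F}
\newcommand{\B}{\mathscr B}
\newcommand{\M}{\mathscr M}
\newcommand{\I}{\mathscr I}
\newcommand{\Sa}{\mathcal S}
\newcommand{\D}{\mathcal D}
\newcommand{\ve}[1]{\mathbf{#1}}
\newcommand{\T}{\mathbf T}
\newcommand{\bp}{\mathbf\Psi}
\newcommand{\bO}{\mathbf O}
\newcommand{\bo}{\mathbf o}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}

\title{Sharp asymptotics of the minimal Hermite-type eigenbasis
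of the discrete Fourier transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kuznetsov and Kwa\'snicki identified a canonical eigenbasis $\{\T_n\}_{0\le n<N}$ of the discrete Fourier transform and proved that, for fixed $n$, the distance from $\T_n$ to the sampled Hermite function is $O(N^{-1+\epsilon})$. We show that this distance is comparable to $\min(1,(n+1)^2/N)$ for all $0\le n<N$, and we find the leading constant. Thus convergence holds precisely when $n=o(\sqrt N)$. The inner product of the two vectors equals $\pm J_0(\pi n^2/(24N))+o(1)$, uniformly in $n$. We also give an explicit asymptotic formula for $\T_n$ in the whole range where the Hermite approximation fails.
\end{abstract}

\section{Introduction and the main results}\label{sec:intro}

Eigenbases of the discrete Fourier transform (DFT) are usually designed to imitate Hermite functions. How many of the $N$ vectors of such a basis really look like Hermite functions, and what do the others look like? Classical constructions are due to Dickinson and Steiglitz \cite{DS}, Gr\"unbaum \cite{Gr} and Mehta \cite{Me}, and Hermite approximations for the related Harper matrices are studied in \cite{BDHMW,SW}. We answer both questions for the basis introduced by Kuznetsov \cite{Ku}, after work of Kong \cite{Ko}, and characterized by an uncertainty principle by Kuznetsov and Kwa\'snicki \cite{KK}.

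The Hermite functions $\psi_n(x)=(\sqrt\pi\,2^nn!)^{-1/2}e^{-x^2/2}H_n(x)$ form an orthonormal basis of $L_2(\R)$. They satisfy $\mathcal F\psi_n=(-\ii)^n\psi_n$, where $\mathcal Ff(y)=(2\pi)^{-1/2}\int e^{-\ii xy}f(x)\dd x$.

Let $N\ge5$, $\omega=2\pi/N$ and $I_N=\{k\in\Z:-N/2<k\le N/2\}$. Vectors are indexed by $I_N$ and identified with $N$-periodic functions on $\Z$. We use the Hermitian inner product, and the standard basis is $\{\ve e_k\}$. The DFT and the sampled Hermite functions are
\[
\F\ve y(l)=\frac1{\sqrt N}\sum_{k\in I_N}e^{-\ii\omega kl}\ve y(k),\qquad
\bp_n(k)=\omega^{1/4}\psi_n(\sqrt\omega\,k),\quad k\in I_N .
\]
The \emph{width} of $\ve y\ne0$ is the largest $|k|$ such that $k\in I_N$ and $\ve y(k)\neq0$. We put
\[
\nu(n)=\lfloor (N+n+2)/4\rfloor,\qquad
\dist(\ve y,\ve z)=\min(\|\ve y-\ve z\|,\|\ve y+\ve z\|).
\]
The starting point is the following result.

\begin{theorem}[Kuznetsov and Kwa\'snicki \cite{KK}]\label{thm:KK}
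Up to signs, there is exactly one orthonormal basis $\{\T_n\}_{0\le n<N}$ of $\R^N$ made of eigenvectors of $\F$ such that $\F\T_n=(-\ii)^n\T_n$ for $n<N-1$ and every $\T_n$ has width at most $\nu(n)$. This width equals $\nu(n)$, and the eigenvalue of $\T_{N-1}$ is $(-\ii)^{N-1}$ for odd $N$ and $(-\ii)^N$ for even $N$. For fixed $n$ and $\epsilon>0$ we have $\dist(\T_n,\bp_n)=O(N^{-1+\epsilon})$ as $N\to\infty$.
\end{theorem}

This is the \emph{minimal Hermite-type basis}. To our knowledge the last estimate has not been improved, and no asymptotic result is available when $n$ grows with $N$. Our first main result gives the exact order of the error for every $n$.

\begin{theorem}\label{thm:order}
There are absolute constants $c,C,N_0>0$ such that for $N\ge N_0$ and all $0\le n<N$
\[
c\min\Big(1,\frac{(n+1)^2}N\Big)\le\dist(\T_n,\bp_n)\le C\min\Big(1,\frac{(n+1)^2}N\Big).
\]
In particular, $\dist(\T_n,\bp_n)\to0$ if and only if $n=o(\sqrt N)$.
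\end{theorem}

The next theorem supplies the constant and describes what happens past the threshold. As usual, $J_j$ is the Bessel function of the first kind.

\begin{theorem}\label{thm:exact}
${}$
\begin{itemize}
\item[(i)] Uniformly in $0\le n<N$,
\[
\dist(\T_n,\bp_n)=\frac{\pi}{48N}\sqrt{2n^4+4n^3+46n^2+44n+24}+O\Big(\frac{(n+1)^4}{N^2}\Big).
\]
\item[(ii)] As $N\to\infty$,
\[
\max_{0\le n<N}\bigg|\,|\ip{\T_n,\bp_n}|-\Big|J_0\Big(\frac{\pi n^2}{24N}\Big)\Big|\,\bigg|\to0 .
\]
\end{itemize}
\end{theorem}

For example, $\T_n$ first becomes asymptotically orthogonal to $\bp_n$ at $n\approx4.29\sqrt N$, which corresponds to the first zero of $J_0$.

It remains to say what replaces $\bp_n$. In phase space, a Hermite function is concentrated near a circle $x^2+p^2=\mathrm{const}$. It turns out that $\T_n$ is attached to the curve $\tan^2(x/2)+\tan^2(p/2)=\mathrm{const}$. Let
\begin{equation}\label{eq:param}
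\kappa=\frac{\pi(2n+1)}{4N},\quad \gamma=\sin\kappa,\quad
\rho=\sqrt{\frac{2\gamma}{1-\gamma}},\quad \eta=\nu(n)-\frac{2N+2n+1}8 .
\end{equation}
Note that $0<\kappa<\pi/2$ and $\eta\in\{\pm\frac18,\pm\frac38\}$. For $|x|<x_0:=2\arctan\rho$ we define $\tau(x)\in(-2\pi,2\pi)$ and $p(x)\in(0,\pi)$ by
\begin{equation}\label{eq:curve}
\tan(x/2)=\rho\sin(\tau/4),\qquad \tan(p/2)=\rho\cos(\tau/4),
\end{equation}
and we set
\[
A(x)=\int_0^xp(y)\dd y,\qquad
\phi(x)=\int_0^{\tau(x)}\frac{\cos\kappa\;\dd t}{1-\gamma^2\cos^2(t/2)} .
\]
At the point $x_*=2\arcsin\sqrt\gamma$ we have $p=x_*$ and $\tau=\phi=\pi$. For $k\in I_N$ and $x=\omega k$ let
\[
\ve f_n(k)=\sqrt{\frac{\phi'(x)}N}\,
\cos\Big(\frac{A(x)}\omega+\eta\big(\phi(x)-\tau(x)\big)-\frac{\pi n}2\Big)
\quad\text{if }|x|<x_*,
\]
and let $\ve f_n(k)=0$ otherwise.

\begin{theorem}\label{thm:shape}
Along any sequence of pairs $(N,n)$ with $n<N$, $\nu(n)<N/2$ and $n\to\infty$,
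\[
\dist\big(\T_n,\ \ve f_n+\ii^n\F\ve f_n\big)\to0 .
\]
\end{theorem}

The condition $\nu(n)<N/2$ excludes only $\T_{N-2}$ and $\T_{N-1}$ for even $N$, and these are multiples of $\ve e_{N/2}\pm\F\ve e_{N/2}$. Hence Theorems \ref{thm:order} and \ref{thm:shape} together describe all $N$ vectors with a uniformly vanishing error. We do not obtain a rate of convergence in Theorem \ref{thm:exact}(ii) or in Theorem \ref{thm:shape}.

The proof in \cite{KK} is an induction on $n$. We use instead a family of periodic tridiagonal matrices that commute with the DFT. Such matrices go back to \cite{DS,Gr}. The property that we need, Proposition \ref{prop:sign}, is due to Casper and Yakimov \cite{CY}. The new observation is that two consecutive matrices of the family isolate $\T_n$, so that it suffices to construct approximate eigenvectors. For this we use Mehta's periodization \cite{Me} and the classical WKB method.

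Section \ref{sec:matrices} relates $\T_n$ to the commuting matrices. Theorems \ref{thm:order} and \ref{thm:exact} are proved in Section \ref{sec:hermite}, and Theorem \ref{thm:shape} in Section \ref{sec:shape}.

\section{Describing the minimal basis by commuting matrices}\label{sec:matrices}

Put $\theta=\omega/2$. For real $t$ we define a real symmetric matrix $\B_t$ by
\begin{equation}\label{eq:B}
\begin{split}
\B_t\ve y(k)={}&(2\cos\theta-4t-2t\cos\omega k)\,\ve y(k)\\
&-(\cos(\omega k+\theta)+t)\,\ve y(k+1)-(\cos(\omega k-\theta)+t)\,\ve y(k-1).
\end{split}
\end{equation}
Let $\mathscr C\ve y(k)=\cos(\omega k)\ve y(k)$ and $\mathscr D\ve y(k)=(\ve y(k+1)+\ve y(k-1))/2$. Then
\[
\B_t=2\cos\theta-\frac{\mathscr{CD}+\mathscr{DC}}{\cos\theta}-t\M,\qquad \M=4+2\mathscr C+2\mathscr D .
\]
Conjugation by $\F$ exchanges $\mathscr C$ and $\mathscr D$, so $\B_t$ commutes with $\F$. Also $\|\M\|\le8$.

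For an integer $0\le a<N/2$, let $W_a$ be the space of complex vectors $\ve y$ such that $\ve y$ and $\F\ve y$ vanish for $a<k<N-a$. This space is invariant under $\F$. The vectors $\T_n$ with a given eigenvalue have distinct widths, and therefore
\begin{equation}\label{eq:W}
W_a=\operatorname{span}\{\T_n:\nu(n)\le a\},\qquad \dim W_a=\max(r,0),\quad r=4a+2-N .
\end{equation}
We put $\gamma_a=-\cos(\omega a+\theta)=\sin(\omega r/4)$. The next result, and the basis used in its proof, come from the Spectral Theorem of \cite{CY}. We include a short proof.

\begin{proposition}\label{prop:sign}
The matrix $\B_{\gamma_a}$ preserves $W_a$. It is nonpositive on $W_a$ and nonnegative on $W_a^\perp$.
\end{proposition}

\begin{proof}
Write $t=\gamma_a$, and let $Z$ be the span of $\ve e_k$, $a<k<N-a$. Then $W_a^\perp=Z+\F Z$. The entry $-(\cos(\omega k+\theta)+t)$ linking $k$ and $k+1$ is nonnegative for $a\le k\le N-a-1$ and vanishes at both ends of this range. So $Z$, $W_a^\perp$ and $W_a$ are invariant. If $Z\ne\{0\}$, then $t\le\cos\theta$. In row $k$ of the restriction to $Z$, the diagonal entry exceeds the sum of the other entries by
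\[
2(\cos\theta-t)(1+\cos\omega k)\ge0 .
\]
By Gershgorin's theorem the eigenvalues on $Z$ are nonnegative. The corresponding eigenvectors and their Fourier transforms span $W_a^\perp$, so $\B_t\ge0$ there.

Now let $r\ge1$, so that $0<t\le1$. Define
\[
w(k)=\prod_{l=a+1}^{N-a-1}\sin\theta(l-k),\qquad
\ve y_j(k)=e^{\ii\omega jk}w(k),\quad j=-\tfrac{r-1}2,-\tfrac{r-1}2+1,\dots,\tfrac{r-1}2 .
\]
Each $\ve y_j$ is a trigonometric polynomial in $\omega k$ of degree at most $a$ that vanishes exactly for $a<k<N-a$ (modulo $N$). Since $r\le 2a+1$, these $r$ vectors are independent, and they form a basis of $W_a$. We have
\begin{gather*}
w(k+1)\sin\theta(a+1+k)=w(k)\sin\theta(a-k),\\
\cos(\omega k+\theta)+t=2\sin\theta(a+1+k)\sin\theta(a-k).
\end{gather*}
Hence $(\cos(\omega k\pm\theta)+t)\,w(k\pm1)=(1-\cos\omega(a\mp k))\,w(k)$. For $\mathscr J=2\cos\theta-4t-\B_t$ this gives
\[
\mathscr J\ve y_j=2\cos(\omega j)\,\ve y_j+(t-\cos\omega(a-j))\,\ve y_{j+1}+(t-\cos\omega(a+j))\,\ve y_{j-1},
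\]
where the coefficients of the two undefined vectors are zero. Let $u=\sin^2\theta(j+\frac12)$; for $|j+\frac12|\le r/2$ we have $u\le t^2\le t$. The product of the two entries linking $j$ and $j+1$ equals
\[
4(1-u)(t^2-u)=4(t-u)^2-4u(1-t)^2 .
\]
Thus $\mathscr J|_{W_a}$ has the same eigenvalues as a symmetric tridiagonal matrix with diagonal $2\cos\omega j$ and off-diagonal entries between $0$ and $2(t-u)=2t-1+\cos\omega(j+\frac12)$. By Gershgorin's theorem these eigenvalues are at least
\[
\min_j\big(2-4t+2(1-\cos\theta)\cos\omega j\big)\ge2\cos\theta-4t .
\]
This means that $\B_t\le0$ on $W_a$.
\end{proof}

From now on $\nu=\nu(n)$, the parameters $\kappa,\gamma,\eta$ are as in \eqref{eq:param}, and $s=\eta+\frac12\in[\frac18,\frac78]$. Then
\begin{equation}\label{eq:gammas}
\gamma_\nu=\sin(\kappa+s\omega),\qquad \gamma_{\nu-1}=\sin(\kappa+(s-1)\omega).
\end{equation}
We abbreviate $\B^+=\B_{\gamma_\nu}$ and $\B^-=\B_{\gamma_{\nu-1}}$.

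\begin{lemma}\label{lem:key}
${}$
\begin{itemize}
\item[(i)] Let $\nu<N/2$, and let $\ve g$ be a real vector with $\F\ve g=(-\ii)^n\ve g$. Denote by $\ve g^+$ and $\ve g^-$ its orthogonal projections on $W_\nu^\perp$ and $W_{\nu-1}$. Then
\begin{gather*}
\dist(\T_n,\ve g)\le\big|\|\ve g\|-1\big|+2\|\ve g^+\|+2\|\ve g^-\|,\\
\|\ve g^+\|\le\|\mathbf 1_{[0,\infty)}(\B^+)\ve g\|,\qquad
\|\ve g^-\|\le\|\mathbf 1_{(-\infty,0]}(\B^-)\ve g\| .
\end{gather*}
\item[(ii)] For all $0\le n<N$ we have $\|\B_\gamma\T_n\|\le16\omega$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:W} we have $\ve g=\ip{\ve g,\T_n}\T_n+\ve g^++\ve g^-$, which gives the first inequality in (i). The other two follow from Proposition \ref{prop:sign}.

For (ii), suppose first that $\nu<N/2$. Then $\B^+\T_n\in\operatorname{span}\{\T_n\}+W_{\nu-1}$ and $\B^-\T_n\in W_{\nu-1}^\perp$, so
\[
\ip{\B^+\T_n,\B^-\T_n}=\ip{\B^+\T_n,\T_n}\ip{\T_n,\B^-\T_n}\le0 .
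\]
Hence $\|\B^-\T_n\|\le\|(\B^--\B^+)\T_n\|\le8\omega$. If $\nu=N/2$, then $\T_n$ lies in $W_{\nu-1}^\perp$, which is spanned by $\ve e_{N/2}$ and $\F\ve e_{N/2}$. Since $\B^-\ve e_{N/2}=0$, we get $\B^-\T_n=0$. In both cases $\|\B_\gamma-\B^-\|\le8\omega$ completes the proof.
\end{proof}

\section{Comparing vectors $\T_n$ with Hermite functions}\label{sec:hermite}

We write $\bO(\epsilon)$ and $\bo(1)$ for vectors whose norms are $O(\epsilon)$ and $o(1)$. Up to the end of the proof of Proposition \ref{prop:small}, all constants are absolute.

Let $X$ be multiplication by $x$, and put
\[
P=-\ii\frac{\dd}{\dd x},\quad \mathsf a=\frac{X+\ii P}{\sqrt2},\quad H=X^2+P^2,\quad Y_\alpha=X\cos\alpha+P\sin\alpha .
\]
Then $\mathsf a\psi_j=\sqrt j\,\psi_{j-1}$ and $H\psi_j=(2j+1)\psi_j$. The operators $Y_\alpha$ are conjugate to each other by the unitary group generated by $H$. Let $\mathcal H_l$ be the span of $\psi_0,\dots,\psi_l$. For a Schwartz function $f$ and $k\in I_N$ we define
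\[
\Sa_0f(k)=\omega^{1/4}f(\sqrt\omega\,k),\qquad
\Sa f(k)=\omega^{1/4}\sum_{j\in\Z}f(\sqrt\omega\,(k+jN)).
\]
Thus $\bp_n=\Sa_0\psi_n$, and Poisson summation gives $\F\Sa=\Sa\mathcal F$.

\begin{lemma}\label{lem:sampling}
${}$
\begin{itemize}
\item[(i)] For every Schwartz function $f$ we have $\big|\|\Sa f\|^2-\|f\|^2\big|\le C\omega^2\|f\|\,\|H^2f\|$.
\item[(ii)] If $f\in\mathcal H_l$ and $l\le4N$, then $\|\Sa_0f\|\le C\|f\|$ and $\|\Sa f-\Sa_0f\|\le C\omega^2(l+1)^2\|f\|$.
\end{itemize}
\end{lemma}

\begin{proof}
With $\Lambda=2\pi/\sqrt\omega$, Poisson summation gives
\[
\|\Sa f\|^2=\sum_{u,v\in\Z}\int e^{\ii u\Lambda x}f(x+v\Lambda)\overline{f(x)}\,\dd x .
\]
The term $u=v=0$ is $\|f\|^2$. Any other term has the same modulus as $\int g(x+\lambda)\overline{g(x)}\dd x$, where $\lambda=\Lambda\sqrt{u^2+v^2}$ and $g=e^{\ii\beta H}f$ for a suitable real $\beta$. Since $\lambda^4\le8(x^4+(x+\lambda)^4)$, this modulus is at most $16\lambda^{-4}\|g\|\|X^4g\|\le C\lambda^{-4}\|f\|\|H^2f\|$. Summation over $(u,v)$ proves (i).

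For (ii) we use the elementary inequality
\[
\sqrt\omega\sum_{k\in\Z}|g(\sqrt\omega\,k)|^2\le2\|g\|^2+2\omega\|g'\|^2 .
\]
The choice $g=f$ gives the first bound. For $k\in I_N$ and $j\ne0$ we have $\omega|k+jN|\ge\pi|j|$. By the Cauchy--Schwarz inequality, $\|\Sa f-\Sa_0f\|^2$ is therefore at most a constant times the left-hand side above with $g=\omega^2X^4f$. This gives the second bound.
\end{proof}

The next lemma converts approximate eigenfunctions on the line into approximations of $\T_n$. We put $K=(H-2n-1)/2$, so that $K\psi_j=(j-n)\psi_j$, and $Q=\mathsf a^4+\mathsf a^{*4}$.

\begin{lemma}\label{lem:quasi}
Let $n\le N^{2/3}$. Let $f\in\mathcal H_{2n+4}$ be a real linear combination of the $\psi_j$ with $j\equiv n\pmod 4$, and suppose that $\|f\|\le2$. Then
\[
\dist(\T_n,\Sa_0f)\le C\Big(\big\|(2K+\tfrac\omega{12}Q)f\big\|+\big|\|f\|-1\big|+\omega(n+1)\|Kf\|+\omega^2(n+1)^3\Big).
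\]
\end{lemma}

\begin{proof}
The left-hand side is bounded. We may therefore assume that $\omega^2(n+1)^3$, and with it $\omega(n+1)$, is smaller than any given absolute constant. In particular $\nu<N/2$. Let $\lambda\in\{s,s-1\}$ and
\[
t=\sin(\kappa+\lambda\omega)=\omega(2n+1)/8+\lambda\omega+O(\omega^3(n+1)^3).
\]
Since $e^{\ii\sqrt\omega(P\pm X)}f(x)=e^{\pm\ii(\sqrt\omega x+\theta)}f(x+\sqrt\omega)$, formula \eqref{eq:B} gives $\B_t\Sa=\Sa B$, where
\[
B=2\cos\theta-4t-\cos(\sqrt{2\omega}\,Y_{\pi/4})-\cos(\sqrt{2\omega}\,Y_{3\pi/4})-2t\cos(\sqrt\omega\,Y_0)-2t\cos(\sqrt\omega\,Y_{\pi/2}).
\]
We expand the first two operator cosines to order four and the last two to order two. By Taylor's formula in integral form, the remainders in $Bf$ are averages of functions $e^{\ii u\sqrt\omega Y_\alpha}g$ with $|u|\le2$, $g\in\mathcal H_{2n+10}$ and $\|g\|=O(\omega^3(n+1)^3)$. Conjugation by $e^{\ii u\sqrt\omega Y_\alpha}$ shifts $X$ and $P$ by bounded constants, so $\|H^2e^{\ii u\sqrt\omega Y_\alpha}g\|\le C(n+1)^2\|g\|$. By Lemma \ref{lem:sampling}(i), $\Sa$ maps the remainders to $\bO(\omega^3(n+1)^3)$.

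The identities $Y_\alpha^2+Y_{\alpha+\pi/2}^2=H$ and $Y_{\pi/4}^4+Y_{3\pi/4}^4=\frac34(H^2+1)-\frac12Q$ show that the polynomial part of $B$ is
\[
2\cos\theta-2-8t+\omega(1+t)H-\frac{\omega^2}8(H^2+1)+\frac{\omega^2}{12}Q .
\]
Without the last term this operator is diagonal in the Hermite basis. Its eigenvalues $d_j$, $j\le2n+4$, satisfy
\begin{align*}
d_j-d_n&=2\omega(j-n)+O(\omega^2(n+1)|j-n|),\\
d_n&=-8\lambda\omega+O(\omega^2(n+1)+\omega^3(n+1)^3).
\end{align*}
In the second line the terms $\pm\omega^2(2n+1)^2/8$ have cancelled. Consequently
\[
\|(\B_t-d_n)\Sa f\|\le C\omega\Big(\big\|(2K+\tfrac\omega{12}Q)f\big\|+\omega(n+1)\|Kf\|+\omega^2(n+1)^3\Big).
\]
For $\lambda=s$ we have $\B_t=\B^+$ and $d_n\le-\omega/2$. For $\lambda=s-1$ we have $\B_t=\B^-$ and $d_n\ge\omega/2$. So both spectral projections in Lemma \ref{lem:key}(i), applied to $\ve g=\Sa f$, have norm at most $2/\omega$ times the last bound. Lemma \ref{lem:sampling} now finishes the proof.
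\end{proof}

\begin{proposition}\label{prop:small}
${}$
\begin{itemize}
\item[(i)] If $(n+1)^2\le N$ and $f=\psi_n+\frac\omega{96}(\mathsf a^4-\mathsf a^{*4})\psi_n$, then
\[
\dist(\T_n,\Sa_0f)\le C(n+1)^4/N^2 .
\]
\item[(ii)] If $n\le N^{2/3}$ and $z=\pi n^2/(24N)$, then
\[
\dist\Big(\T_n,\sum_{|j|\le n/8}J_j(z)\bp_{n-4j}\Big)\le C\Big(\frac{n+1}N+\frac{(n+1)^3}{N^2}\Big).
\]
\end{itemize}
\end{proposition}

\begin{proof}
In (i) we have $2Kf=-\frac\omega{12}Q\psi_n$, and so
\[
\|(2K+\tfrac\omega{12}Q)f\|=\tfrac\omega{12}\|Q(f-\psi_n)\|=O(\omega^2(n+1)^4).
\]
The remaining terms in Lemma \ref{lem:quasi} obey the same bound.

For $n<16$, part (ii) follows from (i). Let $n\ge16$ and $f=\sum_{|j|\le n/8}J_j(z)\psi_{n-4j}$. Recall that
\[
2jJ_j(z)=z(J_{j-1}(z)+J_{j+1}(z)),\qquad\sum_{j\in\Z}J_j(z)^2=1,\qquad\sum_{j\in\Z}j^2J_j(z)^2=z^2/2 .
\]
Thus $\|Kf\|=O(z)$ and $\sum_{|j|>n/8-1}J_j(z)^2=O(z^2/n^2)$. The two nonzero coefficients of $Q\psi_{n-4j}$ equal $n^2+O(n(|j|+1))$. Replacing them by $n^2$ changes $\frac\omega{12}Qf$ by $O(\omega n(1+z))$ in norm. Since $\omega n^2/12=4z$, the coefficient of $\psi_{n-4j}$ in $(2K+\frac\omega{12}Q)f$ then becomes
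\[
-8jJ_j(z)+4z(J_{j-1}(z)+J_{j+1}(z))=0,
\]
apart from terms at the ends of the sum, which have norm $O(z^2/n)$. All terms in Lemma \ref{lem:quasi} are therefore $O(\omega n+\omega^2n^3)$.
\end{proof}

To treat larger indices, we consider a sequence of pairs $(N,n)$ with $n<N$ and $n\to\infty$. We put
\[
R=\sqrt{8\kappa}=\sqrt{\omega(2n+1)},\qquad h=\frac1{2n+1}=\frac\omega{R^2}.
\]
In proving a limit we may pass to subsequences, so we assume that $R\to R_0\in[0,2\sqrt\pi]$. Constants may now depend on the sequence and on the test functions.

Let $g$ and $p$ be smooth functions depending on $(N,n)$, with $p$ real. We call the pair $(g,p)$ \emph{admissible} if $\sqrt R\,g(R\xi)$ and $p(R\xi)/R$ converge in $C^\infty[-\xi_1,\xi_1]$ for some $\xi_1>0$ with $R_0\xi_1<\pi$, and the first of these functions vanishes outside a fixed compact subset of $(-\xi_1,\xi_1)$. We define
\begin{equation}\label{eq:v}
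\ve v[g](k)=\sqrt\omega\,g(\omega k)\exp\Big(\frac\ii\omega\int_0^{\omega k}p(x)\dd x\Big),\qquad k\in I_N,
\end{equation}
and
\[
m=4+2\cos x+2\cos p,\quad b=2-2\cos x\cos p-\gamma m,\quad V=\partial_pb=2(\cos x+\gamma)\sin p .
\]
Substituting $p=p(x)$, we regard $m$, $b$ and $V$ as functions of $x$.

\begin{lemma}\label{lem:wkb}
For an admissible pair we have $\ve v[g]=\bO(1)$, $\M\ve v[g]=\ve v[mg]+\bO(\omega)$ and
\[
\B_\gamma\ve v[g]=\ve v\big[bg-\ii\omega(Vg'+\tfrac12V'g)\big]+\bO(\omega h).
\]
\end{lemma}

\begin{proof}
We have $g^{(j)}=O(R^{-1/2-j})$ and $p^{(j)}=O(R^{1-j})$. Let $E$ be the exponential in \eqref{eq:v}. Taylor's formula at $x=\omega k$ gives
\[
\ve v[g](k\pm1)=\sqrt\omega\,Ee^{\pm\ii p}\big(g\pm\omega g'+\tfrac\ii2\omega p'g+O(R^{-1/2}\omega h)\big).
\]
Insert this and $\cos(x\pm\theta)=\cos x\mp\theta\sin x+O(\omega^2)$ into \eqref{eq:B} and into the definition of $\M$. Only $O(R/\omega)$ values of $k$ contribute, which gives the stated bounds.
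\end{proof}

\begin{proposition}\label{prop:large}
If $n<N$ and $n^2/N\to\infty$, then $\ip{\T_n,\bp_n}\to0$.
\end{proposition}

\begin{proof}
We take $p(x)=\sqrt{R^2-x^2}$ and write $\xi_k=\omega k/R$. We need three classical estimates, see \cite[Theorem 8.22.9]{Sz} and \cite{AW}. In our notation they read as follows:
\begin{align}
\bp_n(k)&=\sqrt{\frac{2\omega}{\pi p(\omega k)}}\Big[\cos\Big(\frac1\omega\int_0^{\omega k}p(x)\dd x-\frac{\pi n}2\Big)+O(h)\Big]&&\text{if }|\xi_k|\le1-\epsilon,\label{eq:PR}\\
\bp_n(k)^2&\le C\frac\omega R\big(h^{2/3}+|1-\xi_k^2|\big)^{-1/2}&&\text{for all }k,\label{eq:AW1}\\
\bp_n(k)^2&\le C_\epsilon\sqrt\omega\,e^{-c_\epsilon\omega k^2}&&\text{if }|\xi_k|\ge1+\epsilon.\label{eq:AW2}
\end{align}
Since $\gamma=\sin(R^2/8)$, Taylor expansion shows that $q(R,\xi)=R^{-4}b(R\xi)$ extends to an entire function of $(R,\xi)$, with
\[
q(0,\xi)=(8\xi^4-8\xi^2+1)/24 .
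\]
If $R>0$ is fixed and $\xi\to+\infty$, then $b(R\xi)=-2(\cos R\xi+\gamma)\cosh(R\sqrt{\xi^2-1})+O(1)$ is unbounded. So $q(R_0,\cdot)$ never vanishes identically, and the set
\[
\Omega=\{\xi:\ |\xi|<1,\ R_0|\xi|<\pi,\ q(R_0,\xi)\ne0\}
\]
has a finite boundary. Choose $\chi\in C_c^\infty(\Omega)$ with $0\le\chi\le1$ that equals $1$ at all points of $\Omega$ at distance at least $\epsilon$ from $\partial\Omega$. Let $g(x)=\chi(x/R)p(x)^{-1/2}$ and $g_1(x)=g(x)/q(R,x/R)$.

The pair $(g_1,p)$ is admissible, $V=O(R)$ and $V'=O(1)$. Hence Lemma \ref{lem:wkb} gives $\B_\gamma\ve v[g_1]=R^4\ve v[g]+\bO(\omega)$. By Lemma \ref{lem:key}(ii),
\[
\ip{\T_n,\ve v[g]}=O(\omega/R^4)=O(N/n^2)\to0 .
\]
As $\T_n$ is real, \eqref{eq:PR} shows that its inner product with the vector $\chi(\xi_k)\bp_n(k)$ tends to zero. In the vector $(1-\chi(\xi_k))\bp_n(k)$, the entries with $|\xi_k|\ge1+\epsilon$ contribute $\bo(1)$ by \eqref{eq:AW2}. For the other nonzero entries, $\xi_k$ is eventually within $\epsilon$ of $\partial\Omega$. The points $\xi_k$ have spacing $\omega/R$, so by \eqref{eq:AW1} the squares of these entries add up to at most $C\sqrt\epsilon+o(1)$, with $C$ independent of $\epsilon$. It remains to let $\epsilon\to0$.
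\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:exact}:}
By Lemma \ref{lem:sampling}(ii), $\dist(\T_n,\bp_n)$ is bounded. So in (i) we may assume that $(n+1)^2/N$ is small. For the function $f$ of Proposition \ref{prop:small}(i),
\[
\|f-\psi_n\|=\frac\pi{48N}\sqrt{n(n-1)(n-2)(n-3)+(n+1)(n+2)(n+3)(n+4)},
\]
which is the main term in (i). By Lemma \ref{lem:sampling}, $\|\Sa_0f-\bp_n\|$ differs from it by $O(\omega^2(n+1)^2)$. Now (i) follows from Proposition \ref{prop:small}(i).

For $n\le N^{3/5}$, Proposition \ref{prop:small}(ii), Lemma \ref{lem:sampling} and polarization give
\[
|\ip{\T_n,\bp_n}|=|J_0(\pi n^2/(24N))|+O(N^{-1/5}).
\]
For $n>N^{3/5}$ both quantities tend to zero uniformly, by Proposition \ref{prop:large} and the decay of $J_0$. This proves (ii).\qed

\medskip
\noindent{\bf Proof of Theorem \ref{thm:order}:}
The square root in Theorem \ref{thm:exact}(i) lies between $(n+1)^2$ and $5(n+1)^2$. This gives both bounds when $(n+1)^2/N\le\epsilon_0$, for a small absolute constant $\epsilon_0$. In the remaining range the upper bound holds because the distance is bounded. The lower bound follows from Theorem \ref{thm:exact}(ii), since $\dist(\T_n,\bp_n)\ge1-|\ip{\T_n,\bp_n}|$ and $\sup_{z\ge z_0}|J_0(z)|<1$ for every $z_0>0$.\qed

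\section{Asymptotic shape of vectors $\T_n$ with large index}\label{sec:shape}

In this section $p(x)$ is the function defined by \eqref{eq:curve}, and $R$, $h$, $m$, $b$, $V$ are as in Section \ref{sec:hermite}. We have $\tan(\phi/2)=\tan(\tau/2)/\cos\kappa$, and $\phi-\tau$ is an odd $2\pi$-periodic function of $\tau$, or of $\phi$. We put
\[
\mu=1-\gamma^2\sin^2(\phi/2)=\frac{\cos^2\kappa}{1-\gamma^2\cos^2(\tau/2)},\qquad\text{so that}\qquad\frac{\dd\tau}{\dd\phi}=\frac{\cos\kappa}\mu .
\]

\begin{lemma}\label{lem:geom}
${}$
\begin{itemize}
\item[(i)] For $|x|<x_0$ we have $b=0$, $m=8\mu/(1+\gamma)$ and $V\phi'=m\cos\kappa$.
\item[(ii)] The function $\phi'$ increases with $|x|$. For $|x|\le x_*$ we have $\phi'\asymp1/R$ and $\sin p\asymp R\cos\kappa$, with absolute constants.
\item[(iii)] For $0<y<x_0$ we have $A(y)+A(p(y))=y\,p(y)+2\pi\kappa$.
\end{itemize}
\end{lemma}

\begin{proof}
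With $u_1=\tan(x/2)$, $u_2=\tan(p/2)$ and $G=(1+u_1^2)(1+u_2^2)$ we have, for all $x$ and $p$,
\[
b=4(1-\gamma)(u_1^2+u_2^2-\rho^2)/G,\qquad m=4(2+u_1^2+u_2^2)/G .
\]
On the curve \eqref{eq:curve} we get $b=0$ and
\[
G=\frac{1-\gamma^2\cos^2(\tau/2)}{(1-\gamma)^2},\qquad m=\frac8{(1-\gamma)G},\qquad V=\frac{4(1-\gamma)u_2}{1+u_1^2}=\frac{8(1-\gamma)}{\tau'} .
\]
This proves (i). It also gives $\phi'=2\cos\kappa/((1-\gamma)^2u_2(1+u_2^2))$. Since $\rho/\sqrt2\le u_2\le\rho$ for $|x|\le x_*$, part (ii) follows.

The function $p$ is an involution of $(0,x_0)$. Differentiation in $y$ shows that $A(y)+A(p(y))-yp(y)$ is constant, hence equal to $A(x_0)$. From $b=0$ we obtain $\partial_\kappa p=m\cos\kappa/V=\phi'$. So the derivative of $A(x_0)$ in $\kappa$ is $\phi(x_0)=2\pi$, and $A(x_0)=2\pi\kappa$.
\end{proof}

After passing to a subsequence, we may assume that $s$ is constant, that $\kappa\to\kappa_0$, and that one of the following holds:
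\begin{center}
(A) $\kappa_0<\pi/2$;\qquad (B) $\kappa_0=\pi/2$ and $N-n\to\infty$;\qquad (C) $N-n$ is constant.
\end{center}
Since $\cos\kappa\asymp(N-n)/N$, we have $h/\cos\kappa\to0$ in cases (A) and (B). If $\kappa_0=0$, then $\rho/R\to1/2$, so $p(R\xi)/R\to\sqrt{1-\xi^2}$ and $\phi(R\xi)\to4\arcsin\xi$ on $(-1,1)$. If $\kappa_0=\pi/2$, then $\rho\cos\kappa\to2$, so on $(-\pi,\pi)$
\begin{equation}\label{eq:top}
(\pi-p(x))/\cos\kappa\to1,\qquad\tau(x)\to0,\qquad\phi(x)\to x .
\end{equation}
All these limits are locally uniform, together with derivatives.

For a function $\zeta$ on $(-2\pi,2\pi)$ let $\ve w[\zeta]=\ve v[\sqrt{\phi'}\,\zeta\circ\phi]$, with entries equal to zero for $|\omega k|\ge x_0$. The underlying pair is admissible if $\zeta\in C_c^\infty(-2\pi,2\pi)$ in case (A), and if $\zeta\in C_c^\infty(-\pi,\pi)$ in case (B). We call such $\zeta$ \emph{test functions}. Riemann sums and Lemma \ref{lem:geom}(ii) give
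\begin{equation}\label{eq:riemann}
\|\ve w[\zeta]\|^2\to\int|\zeta(\phi)|^2\dd\phi
\end{equation}
for test functions, and also for bounded piecewise continuous functions supported in $[-\pi,\pi]$. For a bounded continuous function $\zeta$ on $(-\pi,\pi)$ we define
\[
\I\zeta=\Sigma\,\ve w[\zeta\mathbf 1_{(-\pi,\pi)}],\qquad\Sigma=\frac1{\sqrt{8\pi}}\sum_{l=0}^3(\ii^n\F)^l .
\]
Norms of functions of $\phi$ are now taken in $L_2((-\pi,\pi),\dd\phi/2\pi)$.

\begin{lemma}\label{lem:I}
${}$
\begin{itemize}
\item[(i)] In cases (A) and (B), $\|\I\zeta\|\to\|\zeta\|$ for every bounded continuous $\zeta$.
\item[(ii)] In case (A), $\Sigma\ve w[\zeta]=\I\zeta^{\mathrm{per}}+\bo(1)$ for every test function $\zeta$, where $\zeta^{\mathrm{per}}(\phi)=\sum_l\zeta(\phi+2\pi l)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\zeta$ be a test function and $g=\sqrt{\phi'}\,\zeta\circ\phi$. Poisson summation gives
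\begin{equation}\label{eq:poisson}
\F\ve w[\zeta](l)=\sqrt\omega\sum_{j\in\Z}\widehat g(\omega l+2\pi j),\qquad
\widehat g(y)=\frac1{\sqrt{2\pi\omega}}\int g(x)e^{\ii(A(x)-xy)/\omega}\dd x .
\end{equation}
In the variables $x/R$ and $y/R$, the function $\sqrt R\,\widehat g$ is an oscillatory integral with large parameter $1/h$, whose phase and amplitude converge in $C^\infty$. So the usual stationary and non-stationary phase estimates \cite[Theorems 7.7.1 and 7.7.5]{Ho} hold uniformly. Their remainders in $\sqrt R\,\widehat g(y)$ are $O(h(1+|y|/R)^{-2})$, and they contribute $\bO(h)$ to \eqref{eq:poisson}.

(i) By \eqref{eq:riemann} and density we may assume that $\zeta\in C_c^\infty(-\pi,\pi)$. With $\ve w=\ve w[\zeta]$ we have
\[
\|\I\zeta\|^2=\frac1{2\pi}\sum_{l=0}^3\ip{(\ii^n\F)^l\ve w,\ve w},
\]
and we must show that the terms with $l\ne0$ tend to zero. The function $g$ is supported in an interval $[-x_1,x_1]$ with $x_*-x_1\ge cR$, and $x_*<p<\pi$ on this interval. So for $|\omega l|\le x_1$ the phases in \eqref{eq:poisson} are uniformly non-stationary, and $\ip{\F^{\pm1}\ve w,\ve w}=O(h)$. Next,
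\[
\ip{\F^2\ve w,\ve w}=\sum_k\omega\,g(-\omega k)\overline{g(\omega k)}\,e^{-2\ii A(\omega k)/\omega}.
\]
The increments of $2A(\omega k)/\omega$ are monotone on each side of zero, and by Lemma \ref{lem:geom}(ii) they stay at distance at least $cR\cos\kappa$ from $2\pi\Z$. By the Kusmin--Landau inequality, the partial sums of the exponentials are $O(1/(R\cos\kappa))$. The weights have total variation $O(\omega/R)$, so the sum is $O(h/\cos\kappa)\to0$.

(ii) We claim that for $\zeta\in C_c^\infty(-2\pi,0)$
\begin{equation}\label{eq:glue}
\ii^n\F\ve w[\zeta]=\ve w[\zeta(\cdot-2\pi)]+\bO(h).
\end{equation}
Indeed, the phase in \eqref{eq:poisson} has a stationary point in $(-x_0,0)$ only if $0<y<x_0$. This point is $x=-p(y)$, and it satisfies $p'(x)>0$ and $\phi(x)=\phi(y)-2\pi$. Hence $\phi'(x)/p'(x)=\phi'(y)$. By Lemma \ref{lem:geom}(iii) we also have $A(x)-xy=A(y)-2\pi\kappa$. The main term of $\widehat g(y)$ is therefore
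\[
e^{\ii\pi/4}e^{-2\pi\ii\kappa/\omega}\sqrt{\phi'(y)}\,\zeta(\phi(y)-2\pi)\,e^{\ii A(y)/\omega}.
\]
As $2\pi\kappa/\omega=\pi n/2+\pi/4$, this proves \eqref{eq:glue}.

By \eqref{eq:riemann} and density, it suffices to prove (ii) when $\zeta$ vanishes near $\pm\pi$. We split $\zeta$ into three pieces supported in $(-2\pi,-\pi)$, $(-\pi,\pi)$ and $(\pi,2\pi)$. Since $\Sigma\,\ii^n\F=\Sigma$, formula \eqref{eq:glue} lets us translate the two outer pieces into $(-\pi,\pi)$ at the cost of $\bo(1)$.
\end{proof}

We now identify the limits of the matrices $\B^\pm$. Let $\mu_0$ be the function $\mu(\phi)$ with $\kappa_0$ in place of $\kappa$. In case (A) define $\tau_0(\phi)$ in the same way, and in case (B) put $\tau_0=0$. For $\lambda\in\{s,s-1\}$ let
\[
\D_\lambda=\sqrt{\mu_0}\,\Big(-\ii\frac{\dd}{\dd\phi}-\lambda\Big)\sqrt{\mu_0},\qquad
\widetilde\B_\lambda=\frac{1+\gamma}{8\omega\cos\kappa}\,\B_{\sin(\kappa+\lambda\omega)} .
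\]
The domain $\mathcal C$ of $\D_\lambda$ consists of the smooth $2\pi$-periodic functions in case (A), and it is $C_c^\infty(-\pi,\pi)$ in case (B). By \eqref{eq:gammas}, $\widetilde\B_s$ and $\widetilde\B_{s-1}$ are positive multiples of $\B^+$ and $\B^-$.

\begin{lemma}\label{lem:limit}
In cases (A) and (B) the following hold.
\begin{itemize}
\item[(i)] The operators $\D_\lambda$ are essentially self-adjoint. The function $\zeta_0=e^{\ii\eta(\phi-\tau_0)}$ satisfies
\[
\mathbf 1_{[0,\infty)}(\D_s)\zeta_0=0,\qquad\mathbf 1_{(-\infty,0]}(\D_{s-1})\zeta_0=0 .
\]
\item[(ii)] The spectral measure of $\widetilde\B_\lambda$ in the vector $\I\zeta_0$ converges weakly to the spectral measure of $\D_\lambda$ in $\zeta_0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Consider the map $\zeta\mapsto\sqrt{\mu_0}\,e^{-\ii\lambda(\phi-\tau_0)}\zeta$. In case (A) we take $\tau_0$ as the new variable. The map is then a multiple of a unitary operator onto $L_2$ of the circle, and it turns $\D_\lambda$ into $\cos\kappa_0\,(-\ii\,\dd/\dd\tau_0-\lambda)$. For $\lambda=s$ the image of $\zeta_0$ is
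\[
\sqrt{\mu_0}\,e^{-\ii(\phi-\tau_0)/2}=\frac{2\cos\kappa_0}{1+\cos\kappa_0-(1-\cos\kappa_0)e^{-\ii\tau_0}} .
\]
It contains only the modes $e^{\ii l\tau_0}$ with $l\le0$, for which $l-s<0$. For $\lambda=s-1$ the image is the complex conjugate. It contains only modes with $l\ge0$, for which $l-s+1>0$.

In case (B) we have $\mu_0=\cos^2(\phi/2)$, and we use the variable $y=\tan(\phi/2)$. The map is a multiple of a unitary operator onto $L_2(\R)$, and it turns $\D_\lambda$ into $-\frac\ii2\,\dd/\dd y$ on $C_c^\infty(\R)$. The image of $\zeta_0$ is $1/(1+\ii y)=\int_0^\infty e^{-t-\ii ty}\dd t$ for $\lambda=s$, and its conjugate for $\lambda=s-1$. This proves (i).

(ii) Let $\zeta$ be a test function and $g=\sqrt{\phi'}\,\zeta\circ\phi$. By Lemma \ref{lem:geom}(i),
\[
Vg'+\tfrac12V'g=\sqrt V(\sqrt Vg)'=\cos\kappa\,\sqrt{\phi'}\,\sqrt m\,\frac{\dd}{\dd\phi}(\sqrt m\,\zeta).
\]
Moreover $\B_{\sin(\kappa+\lambda\omega)}=\B_\gamma-(\lambda\omega\cos\kappa+O(\omega^2))\M$. Since $b=0$ and $h/\cos\kappa\to0$, Lemma \ref{lem:wkb} yields
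\[
\widetilde\B_\lambda\ve w[\zeta]=\ve w[\D_\lambda\zeta]+\bo(1).
\]
The matrix $\widetilde\B_\lambda$ commutes with $\Sigma$, and in case (A) every element of $\mathcal C$ is the periodization of a test function. By Lemma \ref{lem:I}(ii), for each $\zeta\in\mathcal C$ there are thus vectors $\ve y$ such that
\begin{equation}\label{eq:inter}
\ve y=\I\zeta+\bo(1),\qquad\widetilde\B_\lambda\ve y=\I\D_\lambda\zeta+\bo(1).
\end{equation}
In case (B) we simply take $\ve y=\I\zeta$.

The rest is the usual resolvent argument. Let $z\notin\R$ and $\epsilon>0$. By (i) we can choose $\zeta\in\mathcal C$ with $\|(\D_\lambda-z)\zeta-\zeta_0\|<\epsilon$. Then $\|(\D_\lambda-z)^{-1}\zeta_0-\zeta\|\le\epsilon/|\operatorname{Im}z|$. By \eqref{eq:inter} and Lemma \ref{lem:I}(i),
\[
\limsup\|(\widetilde\B_\lambda-z)^{-1}\I\zeta_0-\I\zeta\|\le\epsilon/|\operatorname{Im}z| .
\]
Polarization in Lemma \ref{lem:I}(i) gives $\ip{\I\zeta,\I\zeta_0}\to\ip{\zeta,\zeta_0}$. Letting $\epsilon\to0$, we conclude that
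\[
\ip{(\widetilde\B_\lambda-z)^{-1}\I\zeta_0,\I\zeta_0}\to\ip{(\D_\lambda-z)^{-1}\zeta_0,\zeta_0}.
\]
So the Stieltjes transforms of the spectral measures converge, as do their total masses. This implies weak convergence.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:shape}:}
The vector $\ve f_n$ is real and has the parity of $n$. Hence $\ve g=\ve f_n+\ii^n\F\ve f_n$ is real and $\F\ve g=(-\ii)^n\ve g$.

Consider cases (A) and (B). The functions $A$, $\phi$ and $\tau$ are odd in $x$. The identities
\[
\sum_{l=0}^3(\ii^n\F)^l=(1+\ii^n\F)(1+(-1)^n\F^2),\qquad
e^{\ii\Theta}+(-1)^ne^{-\ii\Theta}=2\ii^n\cos(\Theta-\pi n/2)
\]
therefore give $\ii^n\ve g=\I(e^{\ii\eta(\phi-\tau)})$. The unimodular functions $e^{\ii\eta(\phi-\tau)}$ converge to $\zeta_0$ locally uniformly in $\phi\in(-\pi,\pi)$. By \eqref{eq:riemann} we get $\ii^n\ve g=\I\zeta_0+\bo(1)$, and so $\|\ve g\|\to1$ by Lemma \ref{lem:I}(i). The half-lines in Lemma \ref{lem:limit}(i) are closed, so Lemma \ref{lem:limit}(ii) implies
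\[
\|\mathbf 1_{[0,\infty)}(\B^+)\ve g\|\to0,\qquad\|\mathbf 1_{(-\infty,0]}(\B^-)\ve g\|\to0 .
\]
Lemma \ref{lem:key}(i) now gives $\dist(\T_n,\ve g)\to0$.

In case (C) we have $\cos\kappa=O(\omega)$, so \eqref{eq:top} gives $p=\pi/2+\kappa+o(\omega)$. Also $(\pi/2+\kappa)/\omega=\nu-\eta$. Hence, locally uniformly on $(-\pi,\pi)$,
\[
A(x)/\omega+\eta(\phi(x)-\tau(x))-\nu x\to0,\qquad\phi'(x)\to1 .
\]
Since $\phi'$ is bounded on $[-x_*,x_*]$, the vector $\ve f_n$ differs by $\bo(1)$ from the vector with entries $N^{-1/2}\cos(\nu\omega k-\pi n/2)$. The latter is $\ii^n\F\ve d$, where $\ve d=(\ve e_\nu+(-1)^n\ve e_{-\nu})/2$. Therefore $\ve g=\ve g_1+\bo(1)$ with $\ve g_1=\ve d+\ii^n\F\ve d$.

The vector $\ve g_1$ is a real eigenvector of $\F$ with eigenvalue $(-\ii)^n$. It is orthogonal to $W_{\nu-1}$, and its norm tends to $1$ because $\nu<N/2$. The space $W_\nu^\perp$ is spanned by the boundedly many vectors $\ve e_k$ and $\F\ve e_k$ with $\nu<k<N-\nu$. Their Gram matrix tends to the identity, and their inner products with $\ve g_1$ are $O(N^{-1/2})$. Thus $\ve g_1^-=0$ and $\ve g_1^+=\bo(1)$, and Lemma \ref{lem:key}(i) completes the proof.\qed

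\end{document}
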